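\documentclass[11pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\allowdisplaybreaks
\def\NN{{\mathbb N}}
\def\ZZ{{\mathbb Z}}
\def\QQ{{\mathbb Q}}
\def\RR{{\mathbb R}}
\def\FF{{\mathbb F}}
\def\cO{{\mathcal O}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Remark}[Theorem]{Remark}

\let\epsilon\varepsilon
\let\phi=\varphi

\begin{document}
\title{The second coefficient of epsilon multiplicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $I$ be an ideal in a $d$-dimensional Noetherian local ring $R$. Cutkosky has shown that the normalized lengths of $(I^n)^{\rm sat}/I^n$ converge to the epsilon multiplicity $\epsilon(I)$. We prove that when $R$ is essentially of finite type over a field of characteristic zero, these lengths have a second coefficient:
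$$
\ell_R((I^n)^{\rm sat}/I^n)=\frac{\epsilon(I)}{d!}n^d+\epsilon_1(I)n^{d-1}+o(n^{d-1}).
$$
No condition is placed on $I$ or on the singularities of $R$, which may be reducible and nonreduced. The statement fails in positive characteristic and in mixed characteristic. We also show that in every Noetherian local ring, $\epsilon(I)$ is the limit of the normalized first differences of these lengths.
\end{abstract}

\maketitle

\section{Introduction}

Ulrich and Validashti \cite{UV} introduced epsilon multiplicity as a numerical test for integral dependence. Let $R$ be a $d$-dimensional Noetherian local ring with maximal ideal $m_R$. For an ideal $I$ of $R$, put $(I^n)^{\rm sat}=I^n:m_R^\infty$ and
$$
h_I(n)=\ell_R((I^n)^{\rm sat}/I^n)=\ell_R(H^0_{m_R}(R/I^n)).
$$
Then $\epsilon(I)$ is the limsup of $d!\,h_I(n)/n^d$. Cutkosky proved that this limsup is a limit, first for analytically unramified rings \cite{C1} and recently for all Noetherian local rings \cite[Theorem 1.1]{C2}. Thus
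\begin{equation}\label{eqC}
h_I(n)=\frac{\epsilon(I)}{d!}n^d+o(n^d).
\end{equation}

The function $h_I$ is eventually a polynomial for $m_R$-primary ideals and for the ideals studied by Cuong, Nam and Quy \cite{CNQ}. For monomial ideals it is eventually a quasi-polynomial with constant leading coefficient, by Herzog, Puthenpurakal and Verma \cite{HPV}. Puthenpurakal \cite{P} gives conditions under which the next coefficient is constant as well. In general $\epsilon(I)$ can be irrational \cite{CHST}, and then $h_I$ is not a quasi-polynomial. It is natural to ask whether (\ref{eqC}) nevertheless has a second term. We show that it does for all local rings of algebraic geometry in characteristic zero.

\begin{Theorem}\label{ThmA}
Let $R$ be a local ring of dimension $d\ge1$ which is essentially of finite type over a field of characteristic zero, and let $I$ be an ideal of $R$. Then
$$
\epsilon_1(I)=\lim_{n\to\infty}\frac{h_I(n)-\epsilon(I)n^d/d!}{n^{d-1}}
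$$
exists as a real number.
\end{Theorem}

Unlike (\ref{eqC}), this does not extend to all Noetherian local rings.

\begin{Theorem}\label{ThmB}
Let $O$ be a discrete valuation ring whose residue field has odd characteristic $p$. There are a reduced three-dimensional hypersurface $R$, flat and essentially of finite type over $O$, and an ideal $I$ of $R$, such that $(h_I(n)-\epsilon(I)n^3/6)/n^2$ does not converge.
\end{Theorem}

The following strengthening of (\ref{eqC}) does hold without restriction. It is deduced from (\ref{eqC}) by a convexity argument.

\begin{Theorem}\label{ThmC}
Let $R$ be a Noetherian local ring of dimension $d\ge1$ and let $I$ be an ideal of $R$. Then
$$
\epsilon(I)=\lim_{n\to\infty}\frac{h_I(n+1)-h_I(n)}{n^{d-1}/(d-1)!}.
$$
\end{Theorem}

To prove Theorem \ref{ThmA}, we compare the blowup of $I$ with the normalizations of its components. These are treated in Theorem \ref{ThmNormal}. The main difficulty is the gluing of the components, and of the branches of a single component, along divisors. Gluing does not affect $\epsilon(I)$, but it contributes to $h_I(n)$ in order $n^{d-1}$. Its contribution is the dimension of a \emph{sum} of graded linear series, which an Okounkov body does not compute.

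Let $k$ be an algebraically closed field of characteristic zero, and let $F$ be a finitely generated extension field of transcendence degree $e\ge1$. A \emph{graded series} in $F$ is a sequence of finite dimensional $k$-subspaces $V_n\subset F$, $n\ge 0$, with $1\in V_n$ and $V_mV_n\subset V_{m+n}$. The gluing is controlled by the following theorem.

\begin{Theorem}\label{ThmD}
Let $V^1,\ldots,V^s$ be graded series in $F$ such that the ring $\Omega=\bigcap_j\bigcup_nV^j_n$ has quotient field $F$. Let $\theta_1,\ldots,\theta_s\in F^r$. Then
$$
\lim_{n\to\infty}\frac{\dim_k(V^1_n\theta_1+\cdots+V^s_n\theta_s)}{n^e}
$$
exists in $[0,\infty]$.
\end{Theorem}

Theorem \ref{ThmD} is proved by reduction modulo large primes.

We draw on several earlier ideas. The proof of Theorem \ref{ThmNormal} combines the form of Fujita approximation due to Demailly, Ein and Lazarsfeld \cite{DEL} with Okounkov bodies \cite{KK}, \cite{LM} and Blichfeldt's method of counting lattice points. Second Riemann--Roch coefficients of Fujita approximations are studied by C.~Li \cite{CLi}. Replacing a nonreduced scheme by a finite modification which retracts onto its reduction, as in Lemma \ref{LemSplit}, is a device used by W.~Li \cite{WLi} for volumes of line bundles. For Hilbert--Kunz functions of normal rings, a second coefficient was found by Huneke, McDermott and Monsky \cite{HMM}.

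The final Section \ref{SecEx} contains the proof of Theorem \ref{ThmB}. It rests on the behavior of the ideals $(x^a,y^a,(x+y)^a)$ in characteristic $p$, which is well known in Hilbert--Kunz theory; see the discussion of the work of Gessel and Monsky in \cite{BLM}.

We do not prove Theorem \ref{ThmA} for arbitrary Noetherian local rings containing $\QQ$, and we do not know whether it holds for them.

\section{Preliminary results}

Let $k$ and $F$ be as above. Local coordinates $x_1,\ldots,x_e$ at a nonsingular closed point of a model of $F$ define a valuation $\nu:F^*\to\ZZ^e$, which sends a power series to its lexicographically least exponent. If $V\subset F$ is a finite dimensional subspace, the set $\nu(V)$ of values of its nonzero elements has $\dim_kV$ elements.

\begin{Theorem}\label{ThmKK}(Corollary 1.16 and Theorem 1.18 \cite{KK})
Let $V$ be a graded series in $F$ such that $\dim_kV_n=O(n^e)$ and some $\nu(V_n)$ generates $\ZZ^e$. Then the closure $\Delta$ of $\bigcup_{n\ge 1}\frac1n\nu(V_n)$ is a compact convex set with nonempty interior, and $\dim_kV_n/n^e\to\vol(\Delta)$.
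\end{Theorem}

We call $\Delta$ the body of $V$. By the theorem, $\nu(V_n)$ omits only $o(n^e)$ of the lattice points of $n\Delta$. Hence for $u\in\RR$,
\begin{equation}\label{eqHalf}
\lim_{n\to\infty}\frac{\#\{\alpha\in\nu(V_n)\mid\alpha_1<un\}}{n^e}=\vol(\Delta\cap\{\alpha_1\le u\}).
\end{equation}

We will use two properties of asymptotic multiplier ideals.

\begin{Theorem}\label{ThmDEL}(\cite{DEL}; Sections 11.1 and 11.2 \cite{Laz})
Let $L$ be a big divisor on a nonsingular projective $k$-variety of dimension $d$ with canonical divisor $K$. Let $\mathfrak b_n$ be the base ideal of $|nL|$ and $\mathcal J_n=\mathcal J(\|nL\|)$. Let $G=K+(d+1)H'$ with $H'$ very ample. Then for all $n,j\ge1$, the sheaf $\cO(G+nL)\otimes\mathcal J_n$ is globally generated, and $\mathfrak b_{jn}\subset\mathcal J_n^j$.
\end{Theorem}

\begin{Lemma}\label{LemTaub}
Let $d\ge 1$. Suppose that $g(n)/n^d\to v\in\RR$ and that $g(n+1)-g(n)$ is eventually nondecreasing. Then $(g(n+1)-g(n))/n^{d-1}\to dv$.
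\end{Lemma}

\begin{proof}
Let $0<\delta<1$ and $m=\lfloor\delta n\rfloor$. For $n\gg0$, the difference $g(n+1)-g(n)$ lies between $(g(n)-g(n-m))/m$ and $(g(n+m)-g(n))/m$. Let $n\to\infty$, and then $\delta\to0$.
\end{proof}

\begin{Lemma}\label{LemDiff}
Let $T$ be a finitely generated graded domain over $k$, and let $\Xi$ be a multiplicative set of nonzero homogeneous elements such that $\Xi^{-1}T$ is regular. Let $M,M'$ be finitely generated graded torsion free $T$-modules with $\Xi^{-1}M$ free. Let $P$ be a $k$-linear differential operator of degree zero from $\Xi^{-1}M$ to a graded quotient module of $\Xi^{-1}M'$. Then there is $u\in\Xi$ such that $u\circ P$ and $P\circ u$ are both induced by homogeneous differential operators $M\to M'$.
\end{Lemma}

\begin{proof}
Let $P$ have order $l$. The module of principal parts of $M$ of order $l$ is finitely generated and graded, and it becomes projective over $\Xi^{-1}T$. So $P$ lifts to an operator $\tilde P:\Xi^{-1}M\to\Xi^{-1}M'$ of degree zero and order at most $l$, and $u_0\tilde P(M)\subset M'$ for some $u_0\in\Xi$. The $(l+1)$-fold commutator of $\tilde P$ with $u_0$ vanishes. Thus $\tilde P\circ u_0^{l+1}$ is an integral combination of the operators $u_0^i\circ\tilde P\circ u_0^{l+1-i}$ with $1\le i\le l+1$, each of which maps $M$ into $M'$. Take $u=u_0^{l+1}$.
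\end{proof}

Any multiple of $u$ in $\Xi$ has the same property. The last lemma of this section removes associated primes of small dimension.

\begin{Lemma}\label{LemLow}
Let $I$ be an ideal in a Noetherian local ring $R$. Let $N$ be the largest ideal of $R$ which has dimension at most one as a module, and let $R'=R/N$. Then $h_I(n)=h_{IR'}(n)+\gamma n+O(1)$ for some integer $\gamma$. If $\dim R\le1$, then $h_I$ is eventually a polynomial of degree at most one.
\end{Lemma}

\begin{proof}
The support of $N$ contains finitely many nonmaximal primes, and $N$ has finite length at each of them. By this and the Artin--Rees lemma, there is $n_1$ such that for $n\ge n_1$ we have $N\cap I^n=I^{n-n_1}(N\cap I^{n_1})$, and $K_n=(N\cap I^{n_1})/(N\cap I^n)$ has finite length. This length is eventually a polynomial of degree at most one. With $N_n=N/N\cap I^n$, it follows that
$$
\ell_R(H^0_{m_R}(N_n))=\ell_R(K_n)+\ell_R(H^0_{m_R}(N_{n_1}))\quad\mbox{and}\quad H^1_{m_R}(N_n)\cong H^1_{m_R}(N_{n_1}).
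$$
This proves the last assertion, where $N=R$. In general there is an exact sequence
$$
0\to H^0_{m_R}(N_n)\to H^0_{m_R}(R/I^n)\to H^0_{m_R}(R'/I^nR')\to H^1_{m_R}(N_n).
$$
The last map factors through $H^0_{m_R}(R'/I^{n_1}R')$, so its image has bounded length.
\end{proof}

\section{Proofs of the main theorems}

\subsection{Sums of graded series}

We first prove Theorem \ref{ThmD}. Put $W_n=\sum_jV^j_n\theta_j$ and $w(n)=\dim_kW_n$. The function $w$ is nondecreasing. Let $\Omega_a=\bigcap_jV^j_a$, so that $\Omega=\bigcup_a\Omega_a$.

Multiplying the $\theta_j$ by a common denominator, we may assume that their entries lie in $\Omega$. Choose a finite dimensional subspace $B\subset\Omega$ such that $k[B]$ has quotient field $F$, and such that $B$ contains $1$, the entries of the $\theta_j$, and local coordinates $x_1,\ldots,x_e$ at a nonsingular closed point of $\Spec(k[B])$. Then $k[B]\subset k[[x_1,\ldots,x_e]]$. Let $\nu$ be the associated valuation, and fix $\delta>0$.

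\smallskip
\emph{Step 1. There are a positive integer $M$ and subspaces $T,T'$ of $k[B]$ with}
\begin{equation}\label{eqBox}
BT\subset T',\qquad\nu(T')\subset[0,M)^e,\qquad\dim_kT\ge(1-\delta)M^e.
\end{equation}

Let $\Delta$ be the body of the series $(B^n)$. It contains $0$. By the Vitali covering theorem, there are finitely many disjoint sets $u_i+\lambda_i\Delta\subset(0,1)^e$, with $\lambda_i>0$, of total volume greater than $1-\delta$. Let $\alpha_i=\lfloor Mu_i\rfloor\in\NN^e$ and $n_i=\lfloor M\lambda_i\rfloor$. For $M\gg0$, the sets $\alpha_i+(n_i+1)\Delta$ are disjoint and lie in $[0,M)^e$. Put
$$
T=\sum_ix^{\alpha_i}B^{n_i},\qquad T'=\sum_ix^{\alpha_i}B^{n_i+1}.
$$
In each sum the summands have disjoint sets of values. So (\ref{eqBox}) holds for $M\gg0$ by Theorem \ref{ThmKK}.

\smallskip
\emph{Step 2. There is an integer $a$ such that for every $n$, the vectors
$$
b\otimes g\theta_j\in F\otimes_kF^r\qquad(1\le j\le s,\ b\in V^j_{n+a},\ g\in T)
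$$
span a $k$-space of dimension at least $w(n)\dim_kT$.}

The ring $F\otimes_kF$ is a Noetherian domain. Hence the filtration by powers of the kernel $\mathfrak d$ of the multiplication map $F\otimes_kF\to F$ is separated. So $F\otimes_kT$ has an $F$-basis $\{\tau_l\}$ whose initial forms ${\rm in}(\tau_l)\in{\rm gr}_{\mathfrak d}(F\otimes_kF)$ are linearly independent over $F$. Clearing denominators, we may assume that all $\tau_l$ lie in $\Omega_a\otimes_kT$ for some $a$.

Choose a basis of $W_n$ of the form $v_\mu\theta_{j(\mu)}$, with $v_\mu\in V^{j(\mu)}_n$. The vectors $\tau_l\cdot(v_\mu\otimes\theta_{j(\mu)})$ lie in the span in question. Their initial forms are ${\rm in}(\tau_l)\,v_\mu\theta_{j(\mu)}$, and these are linearly independent over $k$. This proves Step 2.

\smallskip
\emph{Step 3. Reduction modulo $p$.} Fix $n$. By Step 2 there are linearly independent vectors $b_\kappa\otimes g_\kappa\theta_{j(\kappa)}$, for $1\le\kappa\le w(n)\dim_kT$, with $b_\kappa\in V^{j(\kappa)}_{n+a}$ and $g_\kappa\in T$. We claim that for a set of primes $p$ of positive natural density, the vectors
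\begin{equation}\label{eqVec}
x^{M\gamma}\,b_\kappa^p\,g_\kappa\theta_{j(\kappa)}\in F^r,\qquad\gamma\in\{0,\ldots,\lfloor p/M\rfloor-1\}^e,
\end{equation}
are linearly independent over $k$.

For the proof of the claim we may multiply the $b_\kappa$ by a common denominator, and so assume that $b_\kappa\in k[B]$. Choose a basis $\{\beta_\mu\}$ of the span of the $b_\kappa$, and a basis $\{t_l\}$ of $T'$, each consisting of power series with distinct values and with leading coefficient $1$. With ${\bf e}_1,\ldots,{\bf e}_r$ the standard basis of $F^r$, write
$$
b_\kappa=\sum_\mu c_{\kappa\mu}\beta_\mu,\qquad g_\kappa\theta_{j(\kappa)}=\sum_{l,i}c'_{\kappa li}\,t_l\,{\bf e}_i.
$$
The matrix $C=(c_{\kappa\mu}c'_{\kappa li})$, with rows indexed by $\kappa$, has linearly independent rows.

Choose a finitely generated subring $\Lambda$ of $k$ containing the $c_{\kappa\mu}$, the $c'_{\kappa li}$, the inverse of a nonzero maximal minor of $C$, and all coefficients of the series $\beta_\mu$ and $t_l$. The last requirement can be met because the \'etale map $(x_1,\ldots,x_e)$, its base point, and these finitely many regular functions descend to a finitely generated subring of $k$.

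There is a homomorphism from $\Lambda$ to a number field which is Galois over $\QQ$. So there is a homomorphism $\Lambda\to\FF_p$ for all but finitely many of the primes $p$ which split completely in that field. These primes have positive natural density, by Chebotarev's theorem.

Denote reduction along $\Lambda\to\FF_p$ by a bar. Since $c^p=c$ in $\FF_p$, the vector (\ref{eqVec}) reduces to
$$
\sum_{\mu,l,i}\overline c_{\kappa\mu}\,\overline c\,'_{\kappa li}\;x^{M\gamma}\,\overline\beta_\mu^{\,p}\,\overline t_l\,{\bf e}_i .
$$
The series $x^{M\gamma}\overline\beta_\mu^{\,p}\overline t_l$ has least exponent $M\gamma+\nu(t_l)+p\nu(\beta_\mu)$. By (\ref{eqBox}), the points $M\gamma+\nu(t_l)$ are distinct and lie in $[0,p)^e$. So these least exponents are all distinct. As $\overline C$ has independent rows, the reduced vectors are independent over $\FF_p$. Hence a maximal minor of the matrix of coefficients of the vectors (\ref{eqVec}) is nonzero in $\Lambda$. This proves the claim.

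Choose $a_1$ with $B\subset\Omega_{a_1}$, and put $a'=a+ea_1+1$. This integer is independent of $n$ and $p$. For $p\gg0$ we have $T\subset\Omega_p$, and then the vectors (\ref{eqVec}) lie in $W_{p(n+a')}$. Thus
$$
w(p(n+a'))\ge\lfloor p/M\rfloor^e(1-\delta)M^ew(n)
$$
for all large $p$ in a set of primes of positive natural density. In such a set the ratio of consecutive primes tends to $1$. Since $w$ is nondecreasing, we obtain
$$
\liminf_{m\to\infty}\frac{w(m)}{m^e}\ge(1-\delta)\frac{w(n)}{(n+a')^e}.
$$
Take the limsup over $n$, and then let $\delta\to0$. This proves Theorem \ref{ThmD}.

\subsection{Reduction to a projective scheme}\label{SecSetup}

Let $R$ and $I$ be as in Theorem \ref{ThmA}. We say that a function \emph{has two coefficients} if it has the form $an^d+bn^{d-1}+o(n^{d-1})$. We must show that $h_I$ has two coefficients, since $a$ is then necessarily $\epsilon(I)/d!$. By Lemma \ref{LemLow}, we may assume that $d\ge2$ and that $\dim R/P\ge2$ for all associated primes $P$ of $R$. Then $H^0_{m_R}(R)=0$, and $H^1_{m_R}(R)$ has finite length by Grothendieck's finiteness theorem.

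Adjoin to the ground field lifts of a transcendence basis of $R/m_R$. We can then write $R=\cO_{Y,y}$, where $y$ is a closed point of a projective scheme $Y$ over a field $k_0$ of characteristic zero. We may assume that the associated points of $Y$ are those of $R$. Extend $I$ to an ideal sheaf $\mathcal I$. Let $\pi:X\to Y$ be the blowup of $\mathcal I$, with $\mathcal I\cO_X=\cO_X(-D)$. Choose an ample line bundle $H$ on $Y$ such that $A=\pi^*H\otimes\cO_X(-D)$ is very ample. Put $U=X\setminus\pi^{-1}(y)$.

For $n\gg0$ we have $\pi_*A^n=\mathcal I^n\otimes H^n$, and $H^1(Y,\mathcal I^n\otimes H^n)=H^1(X,A^n)=0$. This gives exact sequences
$$
0\to H^0(X,A^n)\to H^0(U,A^n)\to H^1_{m_R}(I^n)\to0
$$
and
$$
0\to H^0_{m_R}(R/I^n)\to H^1_{m_R}(I^n)\to H^1_{m_R}(R).
$$
Therefore
\begin{equation}\label{eqRed}
[R/m_R:k_0]\,h_I(n)=\dim_{k_0}H^0(U,A^n)-\chi(X,A^n)+O(1).
\end{equation}
It suffices to show that $\dim H^0(U,A^n)$ has two coefficients. We extend scalars to the algebraic closure $k$ of $k_0$. This replaces $y$ by a finite set $\Sigma$ of closed points.

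Let $S$ be the homogeneous coordinate ring of $X$ in the embedding given by $A$. For a finitely generated graded $S$-module $N$, put $\Gamma_n(N)=H^0(U,\tilde N\otimes A^n)$. Let $\mathfrak p_i$ be the associated primes of $S$, let $S_i$ be the normalization of $S/\mathfrak p_i$, and let $X_i=\Proj(S_i)$. No associated point of $X$ lies on the Cartier divisor $D$. So each $X_i$ maps birationally onto its image in $Y$, and $2\le\dim X_i\le d$.

\begin{Lemma}\label{LemPole}
Let $\phi:N\to Q$ be a homomorphism of finitely generated graded $S$-modules, where the associated primes of $N$ are among the $\mathfrak p_i$. Let $Q'\subset Q$ be a graded submodule such that $\tilde Q'|_U$ has support of dimension at most $e$. Then
$$
\dim_k\big(\phi(\Gamma_n(N))\cap\Gamma_n(Q')\big)=O(n^e).
$$
In particular, $\Gamma_n(N)$ is finite dimensional.
\end{Lemma}

\begin{proof}
Let $\mathcal N,\mathcal Q,\mathcal Q'$ be the associated sheaves. Changing $\mathcal Q$ and $\mathcal Q'$ outside $U$, we may assume that all associated points of $\mathcal Q$ and $\mathcal Q/\mathcal Q'$ lie in $U$. Then the support of $\mathcal Q'$ has dimension at most $e$.

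The associated points of $\pi_*\mathcal N$ have closures of dimension at least two, so $\mathcal H^1_\Sigma(\pi_*\mathcal N)$ has finite length. Let $\mathfrak n$ be the ideal sheaf of $\Sigma$. Choose $c\ge1$ such that $\mathfrak n^c$ annihilates both this sheaf and the sections of $\mathcal N/\mathcal N(-D)$ supported in $X\setminus U$. For some $a$, there is $g\in H^0(Y,\mathfrak n^cH^a)$ which vanishes at no associated point of $\mathcal Q$.

We have $\mathcal N\otimes A^n=\mathcal N(-nD)\otimes H^n\subset\mathcal N\otimes H^n$. If $f\in\Gamma_n(N)$, then $gf$ extends to a section of $\mathcal N\otimes H^{n+a}$ on $X$. Its class modulo $\mathcal N(-nD)$ is supported in $X\setminus U$. This class is annihilated by $g^n$, because $\mathcal N/\mathcal N(-nD)$ is filtered by $n$ twists of $\mathcal N/\mathcal N(-D)$. So multiplication by $g^{n+1}$ embeds the space in the statement into $H^0(X,\mathcal Q'\otimes H^a\otimes(A\otimes H^a)^n)$, which has dimension $O(n^e)$.
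\end{proof}

\subsection{The normalized components}

\begin{Theorem}\label{ThmNormal}
If $\dim X_i=d$, then $\dim_k\Gamma_n(S_i)$ has two coefficients.
\end{Theorem}

\begin{proof}
In this proof we write $X$ for $X_i$, and $U$, $A$, $H$, $D$ for the pullbacks to $X_i$. Put $\Gamma_n=H^0(U,A^n)$ and $g(n)=\dim_k\Gamma_n$.

Let $\mu:\tilde X\to X$ be a resolution of singularities. Let $E$ be the part of $\mu^*D$ supported outside $\mu^{-1}(U)$, and let $L=\mu^*A+E$, a big divisor. An element of $\Gamma_n$ is a section of $H^n$ over $U$. It extends to a section of $H^n$ on $\tilde X$, since the normalization of the image of $X$ in $Y$ has dimension at least two. Thus
$$
\Gamma_n=H^0(\tilde X,nL)\qquad\mbox{for }n\ge0.
$$
By Theorem \ref{ThmKK}, $g(n)/n^d$ has a limit $v$. Let $\sigma^+$ and $\sigma^-$ be the limsup and the liminf of $(g(n)-vn^d)/n^{d-1}$. We must show that they are finite and equal.

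Let $t,t'\in H^0(X,A)$ have divisors with no common component. Since $U$ is normal, multiplication by $t'$ embeds $\Gamma_{n+1}/t\Gamma_n$ in $\Gamma_{n+2}/t\Gamma_{n+1}$. So Lemma \ref{LemTaub} gives
\begin{equation}\label{eqStep}
g(n+1)-g(n)=dvn^{d-1}+o(n^{d-1}).
\end{equation}
Consequently $\sigma^+$ and $\sigma^-$ are unchanged if $n$ is restricted to the multiples of a fixed positive integer.

\smallskip
\emph{Step 1. Approximation.} Take $r$ so large that $A^r$ is very ample and has a nonzero section vanishing on $X\setminus U$. The linear system $\Gamma_r$ embeds $U$ in a projective space. Let $X'$ be the normalization of the closure of the image, and let $M$ be the pullback of $\cO(1)$ to $X'$. Then $U$ is open in $X'$, and $M$ is ample and generated by $\Gamma_r$. Put $\Gamma'_j=H^0(X',M^j)\subset\Gamma_{rj}$, and write
\begin{equation}\label{eqHilb}
\dim_k\Gamma'_j=v_rj^d+\sigma_rj^{d-1}+O(j^{d-2}),\qquad\eta_r=vr^d-v_r.
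\end{equation}

We claim that there is a section $s\in H^0(X,A^m)$, independent of $r$, whose divisor $Z$ is a prime divisor meeting $U$, and such that
\begin{equation}\label{eqFuj}
s^j\,\Gamma_{(r-m)j}\subset\Gamma'_j\qquad\mbox{for all large $r$ and all $j\ge1$.}
\end{equation}

Take $G$ as in Theorem \ref{ThmDEL}, with $H'$ so ample that $G$ is very ample. The morphism $\mu$ is an isomorphism over an open set $X^\circ$ whose complement has codimension at least two. For $m\gg0$, the system $|m\mu^*A-G|$ has no base points on $X^\circ$. Then the span of the products $H^0(m\mu^*A-G)\cdot H^0(G)$ in $H^0(X,A^m)$ embeds $X^\circ$. Let $s$ be a general element of this span. By Bertini's theorem, its divisor on $X$ is prime and meets $U$.

As a section of $mL$, $s$ vanishes along the base ideal $\mathfrak c$ of $|mL-G|$. By Theorem \ref{ThmDEL}, we have $\mathfrak c\,\mathcal J_{r-m}\subset\mathfrak b_r$, and every $f\in\Gamma_{(r-m)j}$ vanishes along $\mathcal J_{r-m}^j$. So $s^jf$ vanishes along $\mathfrak b_r^j$. Hence, as a section of $M^j$, it has no pole along any prime divisor of $X'$. This proves (\ref{eqFuj}).

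\smallskip
\emph{Step 2. We have}
\begin{equation}\label{eqUp}
g(rj)-\dim_k\Gamma'_j\le\eta_r(j+d)^d\qquad\mbox{for all }j\ge1.
\end{equation}

Let $E_1,\ldots,E_q$ be the prime divisors in $X'\setminus U$. Let $\Gamma^{(l)}_j$ be the space of sections of $M^j$ on $X'\setminus(E_1\cup\cdots\cup E_l)$. Thus $\Gamma^{(0)}_j=\Gamma'_j$ and $\Gamma^{(q)}_j=\Gamma_{rj}$.

Fix $l\ge1$ and a general point of $E_l$. The morphism defined by $\Gamma_r$ is finite on $E_l$, hence unramified on $E_l$ at this point. So there are local coordinates $x_1,\ldots,x_d$ on $X'$ such that $x_1$ is an equation of $E_l$ and $x_i=f_i/f_0$ for $i\ge2$, where $f_0,f_i\in\Gamma_r$ and $f_0$ does not vanish at the point. Identify sections of $M^j$ with functions by dividing by $f_0^j$. Let $\nu$ be the valuation given by these coordinates, and let $\Delta$ be the body of $\Gamma^{(l)}$.

The center on $X$ of the valuation ${\rm ord}_{E_l}$ lies in $X\setminus U$. So a nonzero section of $A^r$ vanishing on $X\setminus U$ has a value $\omega$ with $\omega_1\ge1$. Thus $\Delta$ contains $0$, $\omega$ and the unit vectors ${\bf e}_2,\ldots,{\bf e}_d$. The set
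$$
\Pi=\{u_1\omega/\omega_1+u_2{\bf e}_2+\cdots+u_d{\bf e}_d\mid0\le u_i<1\}
$$
is a fundamental domain for $\ZZ^d$, and $\Pi\subset d\Delta$.

The dimension of $\Gamma^{(l)}_j/\Gamma^{(l-1)}_j$ is the number of $\alpha\in\nu(\Gamma^{(l)}_j)$ with $\alpha_1\le-1$. For these $\alpha$, the sets $\alpha+\Pi$ are disjoint and lie in $(j+d)\Delta^-$, where $\Delta^-=\Delta\cap\{\alpha_1\le0\}$. So this dimension is at most $(j+d)^d\vol(\Delta^-)$. By (\ref{eqHalf}), its quotient by $j^d$ tends to $\vol(\Delta^-)$. Summing over $l$ gives (\ref{eqUp}).

\smallskip
\emph{Step 3. As $r\to\infty$ we have $\eta_r=o(r^{d-1})$, and there are numbers $\delta_r=o(r^{d-1})$ with}
\begin{equation}\label{eqLow}
\dim_k\Gamma'_j-g((r-m)j)\le(v_r-v(r-m)^d)j^d+\delta_rj^{d-1}\qquad\mbox{for all }j\ge1.
\end{equation}

Choose a general point of $Z\cap U$, and $t\in H^0(X,A)$ not vanishing there. Identify $\Gamma_n$ with $t^{-n}\Gamma_n$. Let $\nu$ be the valuation given by local coordinates with $x_1=s/t^m$, and let $\nu'$ be the induced valuation of $k(Z)$. The restrictions $V_n=\Gamma_n/s\Gamma_{n-m}$ form a graded series in $k(Z)$. Let $\Delta_0\subset\RR^{d-1}$ be its body. By (\ref{eqStep}), $\vol(\Delta_0)=dmv$.

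Let $\Delta_r$ be the body of $(\Gamma'_j)$, and let $\psi_r(u)$ be the $(d-1)$-dimensional volume of its slice $\alpha_1=u$. Each nonzero element of $\Gamma_n$ has the form $s^if$ with $f\in\Gamma_{n-mi}$ not vanishing on $Z$. Also $\Gamma'_1$ contains $t^m\Gamma_{r-m}$ and $s\Gamma_{r-m}$. Hence
$$
[0,1]\times\conv\nu'(V_{r-m})\ \subset\ \Delta_r\ \subset\ [0,\infty)\times r\Delta_0.
$$
For every $n_0$ we have $\conv\nu'(V_n)\supset\lfloor n/n_0\rfloor\conv\nu'(V_{n_0})$, so $\vol(\conv\nu'(V_n))/n^{d-1}\to\vol(\Delta_0)$. Therefore
\begin{equation}\label{eqSlice}
\psi_r(u)=dmv\,r^{d-1}+o(r^{d-1})\qquad\mbox{uniformly for }0\le u\le1.
\end{equation}

By (\ref{eqFuj}), the left side of (\ref{eqLow}) is the number of $\alpha\in\nu(\Gamma'_j)$ with $\alpha_1<j$. So (\ref{eqHalf}) gives
$$
v_r-v(r-m)^d=\int_0^1\psi_r(u)\,du.
$$
Together with (\ref{eqSlice}), this shows that $\eta_r=o(r^{d-1})$.

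A convex subset $K$ of $rj\Delta_0$ contains at most $\vol(K+[0,1]^{d-1})$ lattice points. By monotonicity of mixed volumes, this is at most $\vol(K)+c(rj)^{d-2}$, where $c$ depends only on $\Delta_0$. Hence the left side of (\ref{eqLow}) is at most
$$
j^{d-1}\sum_{i=0}^{j-1}\psi_r(i/j)+c\,r^{d-2}j^{d-1}.
$$
By the Brunn--Minkowski inequality $\psi_r$ is unimodal, so its total variation on $[0,1]$ is $o(r^{d-1})$ by (\ref{eqSlice}). The sum differs from $j\int_0^1\psi_r$ by at most this variation. This proves (\ref{eqLow}).

\smallskip
Now substitute (\ref{eqHilb}) into (\ref{eqUp}) and (\ref{eqLow}), and let $j\to\infty$. We obtain
$$
\sigma^+r^{d-1}\le\sigma_r+d^2\eta_r\qquad\mbox{and}\qquad\sigma^-(r-m)^{d-1}\ge\sigma_r-\delta_r.
$$
So $\sigma^+$ and $\sigma^-$ are finite, and $\sigma^+r^{d-1}\le\sigma^-(r-m)^{d-1}+o(r^{d-1})$. Letting $r\to\infty$ gives $\sigma^+=\sigma^-$.
\end{proof}

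\subsection{Gluing along divisors}

We return to the notation of Section \ref{SecSetup}. A \emph{thickening} of $S_i$ is a finitely generated graded $k$-algebra $T_i$, with graded $k$-algebra homomorphisms $S\to T_i$ and $S_i\to T_i$, such that:
\begin{enumerate}
\item $S_i\to(T_i)_{\rm red}$ is an isomorphism;
\item the maps $S\to T_i$ and $S\to S_i\to T_i$ agree modulo nilpotents.
\end{enumerate}
Such a ring is finite over both $S$ and $S_i$. The ring $S_i$ is itself a thickening.

We call $N=\bigoplus_iN_i$ a \emph{split module} if each $N_i$ is a finitely generated graded module over a thickening $T_i$ of $S_i$, and is torsion free over $S_i$. We regard $N$ as an $S$-module through the maps $S\to T_i$. Its associated primes are among the $\mathfrak p_i$.

The space $\bigoplus_n\Gamma_n(N_i)$ consists of the sections of $N_i$ over the preimage in $\Spec(T_i)$ of the punctured cone over $U$. So it is the same for the two actions of $S$ on $N_i$, and it can be computed over $S_i$.

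\begin{Lemma}\label{LemSplit}
There are thickenings $T_i$ such that $T=\prod_iT_i$ is a split module, $S\to T$ is injective, and the sheaf associated to $T/S$ has support of dimension at most $d-1$.
\end{Lemma}

\begin{proof}
Let $0=\bigcap\mathfrak q_i$ be a homogeneous primary decomposition, and let $t\in S_1\setminus\mathfrak p_i$. Inverting the homogeneous elements outside $\mathfrak p_i$ embeds $S/\mathfrak q_i$ in a ring $C[t^{\pm1}]$, where $C$ is an Artinian local $k$-algebra with residue field $k(X_i)$. Choose a coefficient field of $C$ containing $k$. This gives embeddings $S_i\subset k(X_i)[t^{\pm1}]\subset C[t^{\pm1}]$.

Let $T_i$ be the subring generated by $S/\mathfrak q_i$ and $S_i$. It is a thickening of $S_i$, and it is torsion free over $S_i$. The map $S\to T$ is injective, and it becomes an isomorphism at every minimal prime of $S$.
\end{proof}

\begin{Theorem}\label{ThmRank}
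Let $N$ be a split module, and let $\phi:N\to Q$ be a homomorphism of finitely generated graded $S$-modules, where $\tilde Q$ has support of dimension at most $d-1$. Then
$$
\lim_{n\to\infty}\frac{\rank\big(\phi:\Gamma_n(N)\to\Gamma_n(Q)\big)}{n^{d-1}}
$$
exists and is finite.
\end{Theorem}

\begin{proof}
Let $\rho(n)$ denote the rank. By Lemma \ref{LemPole}, $\rho(n)=O(n^{d-1})$.

\smallskip
\emph{Step 1. Reduction to one component.} Let $Z$ run over the $(d-1)$-dimensional components of the support of $\tilde Q$ which meet $U$. Let $\rho_Z(n)$ be the dimension of the image of $\Gamma_n(N)$ in the stalk of $\tilde Q\otimes A^n$ at the generic point of $Z$.

For some $m$ and each $Z$, there is a form of degree $m$ which is invertible at the generic point of $Z$ and annihilates the stalks at the other components. Multiplying by these forms gives the first inequality in
$$
\sum_Z\rho_Z(n-m)\le\rho(n)\le\sum_Z\rho_Z(n)+O(n^{d-2}).
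$$
The second is Lemma \ref{LemPole}, with $\tilde Q'$ the kernel of the map from $\tilde Q$ to the sum of these stalks. So it suffices to show that each $\rho_Z(n)/n^{d-1}$ converges.

Given sequences $W,W'$ of finite dimensional $k$-subspaces of a vector space over an extension field of $k$, write $W\preceq W'$ if $cW_n\subset W'_{n+m}$ for all $n\ge0$, for some nonzero scalar $c$ and some $m\ge0$. Write $W\approx W'$ if both $W\preceq W'$ and $W'\preceq W$. In that case $\dim_kW_n/n^{d-1}$ has a limit if and only if $\dim_kW'_n/n^{d-1}$ does.

\smallskip
\emph{Step 2. Splitting by differential operators.} Fix $Z$, with homogeneous prime $\mathfrak z\subset S$. Let $\Xi$ be the set of homogeneous elements of $S\setminus\mathfrak z$, and let $t\in\Xi$ have degree one. Choose $a\ge1$ with $\mathfrak z^a\,\Xi^{-1}Q=0$. Choose a coefficient field $F\supset k$ of the Artinian local ring $(\Xi^{-1}(S/\mathfrak z^a))_0$, and identify it with $k(Z)$. Write $(S/\mathfrak z)_n=B_nt^n$ with $B_n\subset F$.

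For each $i$ there is a decomposition
$$
\Xi^{-1}(T_i/\mathfrak z^aT_i)=\prod_jC_j[t^{\pm1}],
$$
with one factor for each subvariety $Z_j$ of $X_i$ lying over $Z$. We let $j$ run over these subvarieties for all $i$ at once, so that $j$ determines $i$. The ring $C_j$ is a finite local $F$-algebra. So it has a coefficient field $F_j\supset F$, which we identify with $k(Z_j)$.

Correspondingly, $\Xi^{-1}(N/\mathfrak z^aN)=\bigoplus_j\overline N_j[t^{\pm1}]$, where $\overline N_j$ is a finite $C_j$-module. The map $\phi$ induces an $F$-linear map
$$
\overline\phi:\bigoplus_j\overline N_j\to(\Xi^{-1}Q)_0\cong F^r.
$$
Let $W_n$ be the image of $t^{-n}\Gamma_n(N)$ in $\bigoplus_j\overline N_j$. Then $\rho_Z(n)=\dim_k\overline\phi(W_n)$.

Let $V^j_n$ be the image of $t^{-n}\Gamma_n(S_i)$ in $F_j$. This is a graded series with $B_n\subset V^j_n$, and its union has quotient field $F_j$. Choose an $F_j$-basis $\{e_{jl}\}_l$ of $\overline N_j$. We claim that
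\begin{equation}\label{eqSplit}
W\approx\bigoplus_{j,l}V^je_{jl}
\end{equation}
in the $F$-vector space $\bigoplus_j\overline N_j$.

The kernel of $C_j\otimes_{F_j}C_j\to C_j$ is nilpotent. So every $F_j[t^{\pm1}]$-linear map between $C_j[t^{\pm1}]$-modules is a differential operator over $C_j[t^{\pm1}]$, and hence over $S_i$. View $F_j[t^{\pm1}]$ as the reduction of $C_j[t^{\pm1}]$. Then the coordinate function of $e_{jl}$, and the map sending $f$ to $\overline fe_{jl}$, where $\overline f\in F_j[t^{\pm1}]$ is the residue of $f$, are differential operators of degree zero over $S_i$:
$$
\lambda_{jl}:\Xi^{-1}N_i\to F_j[t^{\pm1}],\qquad\iota_{jl}:\Xi^{-1}S_i\to\Xi^{-1}(N_i/\mathfrak z^aN_i).
$$
Their targets are quotients of $\Xi^{-1}S_i$ and of $\Xi^{-1}N_i$, respectively.

Since $X_i$ is normal and $Z_j$ has codimension at most one, $\Xi^{-1}S_i$ is a Laurent polynomial ring over a field or over a semilocal principal ideal domain. The torsion free graded module $\Xi^{-1}N_i$ is free over it. So Lemma \ref{LemDiff} applies. It gives one element $u\in\Xi$, of degree $m$ say, such that all $u\circ\lambda_{jl}$ and $\iota_{jl}\circ u$ are induced by differential operators $N_i\to S_i$ and $S_i\to N_i$ of degree $m$.

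Differential operators extend uniquely to localizations. So these operators map $\Gamma_n(N_i)$ to $\Gamma_{n+m}(S_i)$, and $\Gamma_n(S_i)$ to $\Gamma_{n+m}(N_i)$. Let $\overline u\in F^*$ be the residue of $u/t^m$. We conclude that
$$
\overline u\,\lambda_{jl}(W_n)\subset V^j_{n+m}\qquad\mbox{and}\qquad\overline u\,V^j_ne_{jl}\subset W_{n+m},
$$
which proves (\ref{eqSplit}).

As $\overline\phi$ is $F$-linear, it now suffices to show that $\dim_kW'_n/n^{d-1}$ converges, where
$$
W'_n=\sum_{j,l}\overline\phi(V^j_ne_{jl})\subset F^r.
$$

\smallskip
\emph{Step 3. Passage to a common field.} Let $F'$ be a finite Galois extension of $F$ in which all the $F_j$ embed. Write the integral closure of $S/\mathfrak z$ in $F'[t^{\pm1}]$ as $\bigoplus_nB'_nt^n$. It is finite over $S/\mathfrak z$, and $\bigcup_nB'_n$ has quotient field $F'$.

Choose an $F$-basis $\{\omega_\beta\}$ of $F'$ inside some $B'_m$. By finiteness, $B'\approx\bigoplus_\beta B\omega_\beta$. Put $W''_n=\sum_{p+q=n}B'_qW'_p\subset(F')^r$. Since $B_qW'_p\subset W'_{p+q}$, we have
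\begin{equation}\label{eqGal}
W''\approx\bigoplus_\beta W'\omega_\beta.
\end{equation}

The $F$-embeddings $\tau:F_j\to F'$ form an $F'$-basis of ${\rm Hom}_F(F_j,F')$. So there are vectors $\theta_{jl\tau}\in(F')^r$ with
$$
\overline\phi(fe_{jl})=\sum_\tau\tau(f)\theta_{jl\tau}\qquad\mbox{for all }f\in F_j.
$$
Define
$$
V^{j\tau}_n=\sum_{p+q=n}B'_q\,\tau(V^j_p),\qquad\tilde W_n=\sum_{j,l,\tau}V^{j\tau}_n\theta_{jl\tau}.
$$
Clearly $W''_n\subset\tilde W_n$. Conversely, choose an $F$-basis $\{y_\beta\}$ of $F_j$ inside some $V^j_m$. The matrix $(\tau(y_\beta))$ is invertible. So $\tau(f)\theta_{jl\tau}$ is a linear combination of the vectors $\overline\phi(y_\beta fe_{jl})$, with coefficients in $F'$ which do not depend on $f$. Clearing the denominators of these coefficients in $\bigcup_nB'_n$ gives $\tilde W\preceq W''$. Thus $\tilde W\approx W''$.

The $V^{j\tau}$ are graded series in $F'$ which all contain $B'$. By Theorem \ref{ThmD}, $\dim_k\tilde W_n/n^{d-1}$ has a limit. By (\ref{eqGal}), so does $[F':F]\dim_kW'_n/n^{d-1}$.
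\end{proof}

\subsection{Conclusion of the proofs}

We now prove Theorem \ref{ThmA}. Let $T=\prod T_i$ be as in Lemma \ref{LemSplit}. By left exactness of $\Gamma_n$,
$$
\dim_kH^0(U,A^n)=\sum_i\dim_k\Gamma_n(T_i)-\rank\big(\Gamma_n(T)\to\Gamma_n(T/S)\big).
$$
The last term has two coefficients, the first being zero, by Theorem \ref{ThmRank}. If $\dim X_i<d$, the same is true of $\dim_k\Gamma_n(T_i)$, by Theorem \ref{ThmRank} applied to the identity map of $T_i$.

Suppose that $\dim X_i=d$. Since $T_i$ is torsion free over $S_i$, there is an exact sequence of graded $S_i$-modules
$$
0\to T_i\to S_i(m)^c\to Q\to0
$$
with $Q$ a torsion module. The middle term is a split module, and
$$
\dim_k\Gamma_n(T_i)=c\dim_k\Gamma_{n+m}(S_i)-\rank\big(\Gamma_n(S_i(m)^c)\to\Gamma_n(Q)\big).
$$
This has two coefficients by Theorems \ref{ThmNormal} and \ref{ThmRank}. So $\dim_kH^0(U,A^n)$ has two coefficients, and Theorem \ref{ThmA} follows from (\ref{eqRed}).

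\begin{Remark}
Theorem \ref{ThmA} also gives an expansion $an^d+bn^{d-1}+o(n^{d-1})$ of $\ell_R(H^0_{m_R}(M/I^nM))$ for every finitely generated $R$-module $M$. Indeed, this length is $h_{IR'}(n)-h_I(n)$, where $R'$ is the trivial extension of $R$ by $M$.
\end{Remark}

We now prove Theorem \ref{ThmC}. By Lemma \ref{LemLow} we may assume that $d\ge2$. We may also assume that $I\ne R$ and that $R/m_R$ is infinite. Let $G=\bigoplus_nI^n/I^{n+1}$, a ring of dimension $d$. Let $C_n$ be the image of the connecting map $H^0_{m_R}(R/I^n)\to H^1_{m_R}(G_n)$. Then
$$
h_I(n+1)-h_I(n)=\ell_R(H^0_{m_R}(G_n))-\ell_R(C_n).
$$
The $G$-module $H^0_{m_R}(G)$ is finitely generated and is annihilated by a power of $m_R$. So the first term on the right is eventually a polynomial of degree at most $d-1$.

Choose $b\in G_1$ outside the relevant associated primes of $G$. For $n\gg0$, multiplication by $b$ is injective on $G_n$. So its kernel on $H^1_{m_R}(G_n)$ is a quotient of $H^0_{m_R}(G_{n+1}/bG_n)$. This module has length $O(n^{d-2})$, since $\Proj(G/bG)$ has dimension at most $d-2$. As $bC_n\subset C_{n+1}$, we get $\ell_R(C_{n+1})\ge\ell_R(C_n)-O(n^{d-2})$.

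Thus the second difference of $h_I$ is at most a constant times $n^{d-2}$. For $K$ large, the function $Kn^d-h_I(n)$ therefore has eventually nondecreasing first differences. Theorem \ref{ThmC} follows from (\ref{eqC}) and Lemma \ref{LemTaub}.

\section{Positive and mixed characteristic}\label{SecEx}

In this section we prove Theorem \ref{ThmB}. Let $z$ be a uniformizer of $O$, and let $\kappa$ be its residue field.

\subsection{The example}

Let $P=O[x,y]_{(z,x,y)}$, $\overline P=P/zP$ and
$$
R=P[w]/(w^3-z^2w).
$$
Evaluation at $w=0,z,-z$ embeds $R$ in $\tilde R=P^3$. Since $2$ is a unit,
$$
R=\{(f_1,f_2,f_3)\mid f_1\equiv f_2\equiv f_3\bmod z,\ \ f_2+f_3-2f_1\in z^2P\}.
$$
Let $Q=\tilde R/R$, and let $Q'$ be the image of $z\tilde R$ in $Q$. Then $Q/Q'$ is the quotient of $\overline P^{\,3}$ by the diagonal. The map $(zg_1,zg_2,zg_3)\mapsto\overline g_2+\overline g_3-2\overline g_1$ identifies $Q'$ with $\overline P$.

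Put $(L_1,L_2,L_3)=(x,y,x+y)$, and define ideals of $P$ by
$$
\mathfrak c_1=(L_1,z-y^2),\qquad\mathfrak c_2=(L_2,z-x^2),\qquad\mathfrak c_3=(L_3,z-x^2).
$$
Let $\mathfrak c=\mathfrak c_1\times\mathfrak c_2\times\mathfrak c_3\subset\tilde R$, and let $I=\mathfrak c\cap R$.

Each $\mathfrak c_i$ is a complete intersection defining a curve which meets $z=0$ only at the closed point. Also $R[1/z]=\tilde R[1/z]$. Hence $I\tilde R$ and $\mathfrak c$ agree away from $m_R$, and $(I^n)^{\rm sat}=\mathfrak c^n\cap R$. The exact sequence
$$
0\to\frac{\mathfrak c^n\cap R}{I^n\tilde R\cap R}\to\frac{\mathfrak c^n}{I^n\tilde R}\to\frac{\mathfrak c^n+R}{I^n\tilde R+R}\to0
$$
shows that
$$
h_I(n)=\ell_R\Big(\frac{I^n\tilde R\cap R}{I^n}\Big)+\ell_R\Big(\frac{\mathfrak c^n}{I^n\tilde R}\Big)-\ell_R\Big(\frac{Q}{I^nQ}\Big)+\ell_R\Big(\frac{\tilde R}{\mathfrak c^n+R}\Big).
$$
The first three terms are eventually polynomials. The first is the Hilbert function of a finitely generated $R[It]$-module annihilated by a power of $m_R$. The second is covered by Amao's theorem \cite{Am}, and the third is a Hilbert--Samuel function. So it suffices to show that the last term is $O(n^2)$ and that its quotient by $n^2$ does not converge.

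Let $\mathfrak a_i=\mathfrak c_i\overline P=(L_i)+(x,y)^2$. For $0\le a\le2n$,
\begin{equation}\label{eqDeg}
\mbox{the ideals $\mathfrak a_i^n$ and $(L_i^a)$ have the same forms of degree $2n-a$.}
\end{equation}
The image of $\mathfrak c^n$ in $Q/Q'$ has colength $\sum_i\ell(\overline P/\mathfrak a_i^n)-\ell(\overline P/\bigcap_i\mathfrak a_i^n)$. By (\ref{eqDeg}), this is a constant times $n^2$, plus $O(n)$.

Let $J_n\subset\overline P$ be the intersection of $Q'$ with the image of $\mathfrak c^n$ in $Q$. We claim that
\begin{equation}\label{eqJ}
\sum_i\mathfrak a_i^n\subset J_n\subset\sum_i\mathfrak a_i^{n-1}.
\end{equation}
The first inclusion comes from the elements of $z\mathfrak c^n$.

For the second, suppose that $(f_1,f_2,f_3)\in\mathfrak c^n$ maps into $Q'$. Then the $f_i$ have a common residue in $\bigcap_i\mathfrak a_i^n$. By (\ref{eqDeg}), this ideal is generated by forms $(L_1L_2L_3)^ax^\alpha y^\beta$ with $4a+\alpha+\beta\ge2n$. The same expressions in $P$ lie in each $(\mathfrak c_i,z)^n$. So the common residue lifts to some $f\in\bigcap_i(\mathfrak c_i,z)^n$. Write $f_i-f=zg_i$. Since $z$ is part of a regular sequence generating $(\mathfrak c_i,z)$, we have $g_i\in(\mathfrak c_i,z)^{n-1}$. The class of $(f_1,f_2,f_3)$ is $\overline g_2+\overline g_3-2\overline g_1$, and (\ref{eqJ}) follows.

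The outer terms of (\ref{eqJ}) differ in length by $O(n)$. So it remains to study
$$
\lambda(n)=\ell\Big(\overline P\Big/\sum_i\mathfrak a_i^n\Big)=\sum_{a=1}^{2n}\dim_\kappa(\kappa[x,y]/K_a)_{2n-a},\qquad K_a=(x^a,y^a,(x+y)^a).
$$
Clearly $\lambda(n)=O(n^2)$. We show that $\lambda(n)/n^2$ does not converge.

\subsection{Oscillation of $\lambda(n)$}

The term of index $a$ is the corank of the map
$$
\mu_a:\kappa[x,y]_{2n-2a}^3\to\kappa[x,y]_{2n-a}
$$
given by $(L_1^a,L_2^a,L_3^a)$. It equals $2n-a+1$ if $a>n$. If $a\le n$, it is at least $\max(0,5a-4n-2)$, with equality exactly when $\mu_a$ is injective or surjective. These lower bounds add up to $\frac35n^2+O(n)$. Let $q$ run over the powers of $p$.

First let $n=(5q-1)/2$. Since $p$ is odd, $K_2=(x,y)^2$. By flatness of Frobenius, the three generators of $K_{2q}$ have a free module of syzygies, with two generators of degree $3q$. Hence $K_{2q}$ contains all forms of degree at least $3q-1$.

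If $a\le2q$, then $K_a\supset K_{2q}$ and $2n-a\ge3q-1$, so $\mu_a$ is surjective. If $a>2q$, an element of the kernel of $\mu_a$ is a syzygy of $K_{2q}$ of degree $2n-a<3q$, so $\mu_a$ is injective. Thus $\lambda(n)/n^2\to\frac35$ along this sequence.

Now let $n=\lfloor5q/4\rfloor$, and let $a=q+b$ with $0\le b\le q/8$. Then $K_a\subset K_q=(x^q,y^q)$. So the term of index $a$ is at least
$$
2q-1-(2n-a)=q/2+b+O(1),
$$
whereas the lower bound above is $5b+O(1)$. Summing the excess over $b$ gives
$$
\lambda(n)\ge\tfrac35n^2+\tfrac1{32}q^2-O(q).
$$
Hence $\liminf\lambda(n)/n^2\ge\frac35+\frac1{50}$ along this second sequence. This proves Theorem \ref{ThmB}.

\end{document}
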